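\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Qn}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}

\title{L-functions of $p$-adic characters: a short proof of meromorphic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis and Wan classified the continuous characters $1+t\FF_q[[t]]\to\ZZ_p^*$ by null sequences in $\ZZ_q$. They proved that a $c\log$-convergent sequence gives an $L$-function meromorphic in the open disk of radius $q^c$, and that this radius is optimal. We give short, self-contained proofs of all three statements. The continuation comes from two uses of the submultiplicativity of the weight $(1+e/R)^r$, and we obtain with it an explicit bound for every coefficient of the characteristic series.
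\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$, and let $\chi:1+t\FF_q[[t]]\to\ZZ_p^*$ be a continuous character. Its $L$-function and its characteristic series are
\[
L(\chi,s)=\prod_f\frac1{1-\chi(f)s^{\deg f}},\qquad
C(\chi,s)=\prod_{m\ge0}L(\chi,q^ms)=\sum_{n\ge0}C_ns^n,
\]
where $f$ ranges over the irreducible polynomials in $1+t\FF_q[t]$. Both series lie in $1+s\ZZ_p[[s]]$, and $L(\chi,s)=C(\chi,s)/C(\chi,qs)$.

By class field theory, $L(\chi,s)$ is the $L$-function of a rank one $p$-adic Galois representation of $\FF_q(t)$. Katz \cite{Katz73} conjectured that $L$-functions of $p$-adic representations are meromorphic on the whole $p$-adic plane. Continuation to the closed unit disk does hold, by work of Crew \cite{Crew87} and Emerton--Kisin \cite{EK01}. Dwork and Sperber \cite{DS91} went further under a hypothesis of logarithmic decay. Wan \cite{Wan96} found the optimal radius under that hypothesis and disproved the conjecture. This leaves the following problem.

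\begin{Qn}
How far does $L(\chi,s)$ continue, in terms of explicit coordinates of $\chi$?
\end{Qn}

Davis and Wan \cite{DW} gave an answer, which for $q=p$ reads as follows.

\begin{Thm}[Davis--Wan]\label{main}
The continuous characters $\chi:1+t\FF_p[[t]]\to\ZZ_p^*$ correspond bijectively to the sequences $(\pi_i)_{(i,p)=1}$ in $p\ZZ_p$ that tend to $0$, by the rule
\[
\chi(f)=\prod_{(i,p)=1}(1+\pi_i)^{\Tr_{\ZZ_{p^d}/\ZZ_p}(\lambda^i)}.
\]
Here $f$ is irreducible of degree $d$, and $\lambda$ is the Teichm\"uller lift of a reciprocal root of $f$. If $\liminf v_p(\pi_i)/\log_pi\ge c$, where $0<c\le\infty$, then $C(\chi,s)$ converges and $L(\chi,s)$ is meromorphic in $|s|<p^c$. In particular, $C(\chi,s)$ is entire when $c=\infty$.
\end{Thm}

We reprove this theorem, its extension to all odd $q$ (Proposition \ref{classification} and Theorem \ref{continuation}), and the optimality of the radius (Theorem \ref{optimal}). The paper \cite{DW} assumes $p>2$, and Remark \ref{two} adds the case $p=2$ of Theorem \ref{main}.

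The proof in \cite{DW} classifies characters with big Witt vectors. It then represents $\chi$ by an infinite product of binomial series and estimates the decay of that product factor by factor. The continuation itself is quoted from \cite{Wan96}, as is the example that shows optimality.

Our proof quotes neither paper. We represent $\chi$ by one exponential $h=\exp B$ and measure its coefficients with the weight $\omega(e)=(1+e/R)^r$, which satisfies
\begin{equation}\label{submult}
\omega(e+e')\le\omega(e)\,\omega(e')\qquad(e,e'\ge0).
\end{equation}
The scale $R$ is chosen large, so that finitely many badly behaved coefficients have weight close to $1$. A first use of \eqref{submult} then gives $|h_e|\le1/\omega(e)$ for \emph{every} $e$, with no exceptions and no constant. A second use gives
\[
|C_n|\le\prod_{u=0}^{n-1}\left(\frac{R+u}{R+qu}\right)^{r}.
\]
The factors tend to $q^{-r}$, and this is the theorem.

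Several ingredients are classical. Lemmas \ref{cycles} and \ref{minors} are Dwork's trace formula \cite{Dwork60} in one variable, written out coefficient by coefficient as in \cite{Ser62}. We prove them directly, without operators. Our argument is therefore self-contained, but it is not the approach independent of that formula which Davis and Wan ask for. The closest earlier estimate is Wan's, which twists the Frobenius matrix by a weight function before expanding its determinant; see \cite{Wan96} and \cite[\S5]{Wan99}. Lemma \ref{powersums} is the usual decomposition of the big Witt vectors, and the exponents $p^m-1$ in Section \ref{example} come from Wan's counterexample. What we add is the rescaled weight, which handles the decay of $h$ and the determinants at once, and the short direct arguments that surround it.

\subsection*{Notation and conventions}
We write $q=p^a$, $G=1+t\FF_q[[t]]$ and $\NN=\{0,1,2,\dots\}$. The index $i$ always runs over the positive integers prime to $p$. The ring $\ZZ_q$ is the unramified extension of $\ZZ_p$ of degree $a$, with fraction field $\QQ_q$, Frobenius $\sigma$, and trace $\Tr$ to $\ZZ_p$. We normalize $|p|=1/p$, and $\Log$ is the $p$-adic logarithm. We use the standard bound $v_p(m!)\le(m-1)/(p-1)$ for $m\ge1$.

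For a polynomial $g=\prod(1-\overline\lambda t)$ in $G$, the \emph{lifted roots} of $g$ are the Teichm\"uller lifts $\lambda$ of the nonzero elements $\overline\lambda$, with multiplicity. The coefficient of $x^e$ in a series $h(x)$ is $h_e$, and $h_e=0$ for $e<0$. A series is \emph{meromorphic} in a disk if it is a quotient of two series that converge there.

\section{Preliminaries}

This section expresses $L(\chi,s)$ and $C(\chi,s)$ through averages over roots of unity, and defines the norm used in all our estimates.

\subsection{Series representing a character}

\begin{Def}
A series $h\in\ZZ_q[[x]]$ with $h_e\to0$ \emph{represents} $\chi$ if, for every polynomial $g\in G$, we have $\chi(g)=\prod_\lambda h(\lambda)$, the product being over the lifted roots of $g$.
\end{Def}

For such a series and for $k\ge1$, put
\[
A_k=\frac1{q^k-1}\sum_{\lambda^{q^k-1}=1}h(\lambda)h(\lambda^q)\cdots h(\lambda^{q^{k-1}}).
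\]
An irreducible $f$ of degree $d\mid k$ accounts for $d$ terms of the sum, each equal to $\chi(f)^{k/d}$. Taking the logarithm of the Euler product, and then using $\sum_{m\ge0}q^{mk}=1/(1-q^k)$, we get
\begin{equation}\label{logs}
L(\chi,s)=\exp\Big(\sum_{k\ge1}(q^k-1)A_k\frac{s^k}k\Big),\qquad
C(\chi,s)=\exp\Big(-\sum_{k\ge1}A_k\frac{s^k}k\Big).
\end{equation}

\subsection{A weighted norm}

Given real numbers $r>0$ and $R\ge1$, put
\[
\omega(e)=(1+e/R)^r,\qquad \|h\|=\sup_{e\ge0}|h_e|\,\omega(e)\quad\text{for }h\in\QQ_q[[x]].
\]
This norm may be infinite. It is ultrametric, and $\|hh'\|\le\|h\|\,\|h'\|$ by \eqref{submult}.

\section{Characters in terms of power sums}

In this section we classify the characters and write down a series representing each one. For a polynomial $g\in G$ and $n\ge1$, let $P_n(g)=\sum_\lambda\lambda^n\in\ZZ_q$ be the $n$th power sum of its lifted roots. Then $P_n(gg')=P_n(g)+P_n(g')$ and $P_{pn}(g)=\sigma(P_n(g))$.

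\begin{Lem}\label{powersums}
The map $g\mapsto(P_i(g))_i$ extends to an isomorphism of topological groups $G\to\prod_i\ZZ_q$.
\end{Lem}

\begin{proof}
A polynomial $g\in G$ lifts to
\[
\prod_\lambda(1-\lambda t)=\exp\Big(-\sum_{n\ge1}P_n(g)\frac{t^n}n\Big)\in1+t\ZZ_q[t].
\]
Since $p^m/m!\in p\ZZ_p$ for $m\ge1$, the formal exponential and logarithm are inverse bijections between $pt\ZZ_q[[t]]$ and $1+pt\ZZ_q[[t]]$, and likewise modulo $t^{N+1}$. Apply this to the quotient of the lifts of two polynomials $g,g'$. It shows that $g\equiv g'\pmod{t^{N+1}}$ if and only if $P_n(g)\equiv P_n(g')\pmod{pn}$ for all $n\le N$.

Let $m_i$ be the number of $j\ge0$ with $ip^j\le N$. As $P_{ip^j}=\sigma^jP_i$, the last condition says that $P_i(g)\equiv P_i(g')\pmod{p^{m_i}}$ for all $i$. We therefore have an injective homomorphism
\[
G/(1+t^{N+1}\FF_q[[t]])\longrightarrow\prod_i\ZZ_q/p^{m_i}\ZZ_q.
\]
Both groups have order $q^N$, so it is bijective. Now pass to the inverse limit over $N$.
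\end{proof}

\begin{Prop}\label{classification}
Let $p$ be odd. The formula
\[
\chi(g)=(1+p)^{\sum_i\Tr(c_iP_i(g))}
\]
gives a bijection between the sequences $(c_i)$ in $\ZZ_q$ that tend to $0$ and the continuous characters $\chi:G\to\ZZ_p^*$.
\end{Prop}

\begin{proof}
Since $G$ is a pro-$p$ group, a character takes its values in $1+p\ZZ_p=(1+p)^{\ZZ_p}\cong\ZZ_p$. By Lemma \ref{powersums} it is thus the same as a continuous homomorphism $\phi:\prod_i\ZZ_q\to\ZZ_p$. The trace pairing on $\ZZ_q$ is perfect. So on the $i$th factor $\phi$ is $y\mapsto\Tr(c_iy)$ for a unique $c_i\in\ZZ_q$, and its image there is $p^{v_p(c_i)}\ZZ_p$. Continuity forces $c_i\to0$ and $\phi((y_i))=\sum_i\Tr(c_iy_i)$. Conversely, this sum defines a continuous homomorphism whenever $c_i\to0$.
\end{proof}

If $f$ is irreducible of degree $d$ with lifted root $\lambda$, then $\Tr(c_iP_i(f))=\Tr_{\ZZ_{q^d}/\ZZ_p}(c_i\lambda^i)$. Hence $(c_i)$ is exactly the sequence attached to $\chi$ in \cite{DW}.

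\begin{Lem}\label{represent}
Let $p$ be odd and let $\chi$ correspond to $(c_i)$. Then $\chi$ is represented by $h=\exp B$, where
\[
B(x)=\Log(1+p)\sum_i\sum_{j=0}^{a-1}\sigma^j(c_i)\,x^{ip^j}.
\]
\end{Lem}

\begin{proof}
The coefficients of $B$ lie in $p\ZZ_q$ and tend to $0$, and $p^m/m!\to0$ in $\ZZ_p$. So $h\in\ZZ_q[[x]]$, $h_e\to0$, and $h(\lambda)=\exp B(\lambda)$ for $|\lambda|\le1$. Summing over the lifted roots of $g$ gives
\[
\sum_\lambda B(\lambda)=\Log(1+p)\sum_i\Tr(c_iP_i(g)),
\]
and the exponential of this number is $\chi(g)$.
\end{proof}

\section{Meromorphic continuation}

We first compute and bound the coefficients $C_n$ in terms of a representing series, and then apply the bound to $\exp B$.

\subsection{The coefficients of the characteristic series}

In this subsection $p$ is any prime and $h$ is any series representing $\chi$. Because $h_e\to0$, the sums below converge and may be rearranged freely.

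\begin{Lem}\label{cycles}
With indices $j$ taken modulo $k$, we have
\[
A_k=\sum_{u\in\NN^k}\ \prod_{j=0}^{k-1}h_{qu_{j+1}-u_j}.
\]
\end{Lem}

\begin{proof}
Expand the product defining $A_k$ and average over $\lambda$. The result is the sum of $h_{e_0}\cdots h_{e_{k-1}}$ over those $e\in\NN^k$ for which $q^k-1$ divides $\sum_{j=0}^{k-1}e_jq^j$. For any $e\in\NN^k$, the cyclic system $e_j=qu_{j+1}-u_j$ has the unique rational solution
\begin{equation}\label{solution}
u_j=\frac{e_j+qe_{j+1}+\dots+q^{k-1}e_{j+k-1}}{q^k-1}\ge0.
\end{equation}
The divisibility condition says that $u_0$ is an integer. In that case all the $u_j$ are integers, since $u_j=qu_{j+1}-e_j$. So the admissible $e$ correspond bijectively to the $u\in\NN^k$ with all $qu_{j+1}-u_j\ge0$, and the remaining $u$ contribute $0$.
\end{proof}

\begin{Lem}\label{minors}
For $n\ge1$ we have
\[
C_n=(-1)^n\sum_{0\le u_1<\dots<u_n}\det\big(h_{qu_l-u_j}\big)_{1\le j,l\le n}.
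\]
\end{Lem}

\begin{proof}
The symmetric group $S_n$ has $n!/\prod_kk^{m_k}m_k!$ elements with $m_k$ cycles of length $k$ for each $k$. Expanding the second exponential in \eqref{logs}, and applying Lemma \ref{cycles} to each cycle, we find
\[
(-1)^nn!\,C_n=\sum_{w\in S_n}\sgn(w)\prod_{\gamma\text{ cycle of }w}A_{|\gamma|}
=\sum_{u\in\NN^n}\sum_{w\in S_n}\sgn(w)\prod_{j=1}^nh_{qu_{w(j)}-u_j}.
\]
The inner sum on the right is the stated determinant. It vanishes when two of the $u_j$ coincide, and it is unchanged when the $u_j$ are permuted.
\end{proof}

\begin{Prop}\label{estimate}
If $\|h\|\le1$, then for all $n\ge1$,
\begin{equation}\label{bound}
|C_n|\le\prod_{u=0}^{n-1}\left(\frac{R+u}{R+qu}\right)^r.
\end{equation}
Consequently $C(\chi,s)$ converges in $|s|<q^r$.
\end{Prop}

\begin{proof}
Let $u,v\in\NN$. If $v\le qu$, then $\omega(qu)\le\omega(qu-v)\,\omega(v)$ by \eqref{submult}, and so
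\[
|h_{qu-v}|\le\frac{\omega(v)}{\omega(qu)}.
\]
The same holds trivially if $v>qu$. Hence every term of the determinant in Lemma \ref{minors}, whatever the permutation, has absolute value at most
\[
\prod_{j=1}^n\frac{\omega(u_j)}{\omega(qu_j)}=\prod_{j=1}^n\left(\frac{R+u_j}{R+qu_j}\right)^r.
\]
Each factor decreases as $u_j$ grows, and $u_j\ge j-1$. This proves \eqref{bound}. The factors in \eqref{bound} tend to $q^{-r}$, so $\limsup|C_n|^{1/n}\le q^{-r}$.
\end{proof}

\subsection{The continuation theorem}

\begin{Thm}\label{continuation}
Let $p$ be odd and let $\chi$ correspond to $(c_i)$. Suppose that
\[
\liminf_{i\to\infty}\frac{v_p(c_i)}{\log_pi}\ge c,\qquad\text{where }0<c\le\infty.
\]
Then for every $r$ with $0<r<c$ there is an $R\ge1$ for which \eqref{bound} holds. In particular $C(\chi,s)$ converges, and $L(\chi,s)$ is meromorphic, in $|s|<q^c$.
\end{Thm}

\begin{proof}
Take $B$ and $h=\exp B$ from Lemma \ref{represent}. Each nonzero coefficient of $B$ has $|B_e|=|c_i|/p$ with $i\le e<qi$. So $|B_e|\le1/p$ for all $e$, and $|B_e|(1+e)^r\to0$ because $r<c$.

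Choose $e_0$ such that $|B_e|(1+e)^r\le1/p$ for $e>e_0$. Then choose $R\ge1$ so large that $\omega(e_0)\le p^{1/2}$. These choices give $\|B\|\le p^{-1/2}$. Since $|1/m!|\le p^{m/2}$, we obtain
\[
\|h\|\le\sup_{m\ge0}\ |1/m!|\,\|B\|^m\le1.
\]
Apply Proposition \ref{estimate} and let $r\to c$. The statement about $L$ follows from $L(\chi,s)=C(\chi,s)/C(\chi,qs)$.
\end{proof}

An overconvergent sequence, meaning one with $\liminf v_p(c_i)/i>0$, satisfies the hypothesis with $c=\infty$. For $q=p$ odd, set $1+\pi_i=(1+p)^{c_i}$. Then $v_p(\pi_i)=v_p(c_i)+1$, so Proposition \ref{classification} and Theorem \ref{continuation} give Theorem \ref{main}.

\begin{Rmk}\label{two}
For $q=p=2$ only the choice of $h$ changes. By Lemma \ref{powersums}, the characters are the maps $g\mapsto\prod_i(1+\pi_i)^{P_i(g)}$ with $\pi_i\in2\ZZ_2$ tending to $0$. Following \cite{LW09}, we use the Artin--Hasse series $E(X)=\exp(\sum_{m\ge0}X^{p^m}/p^m)$, which lies in $1+X+X^2\ZZ_p[[X]]$ by \cite[Chapter IV]{Kob84}. Write $1+\pi_i=E(\varpi_i)$ with $\varpi_i\in p\ZZ_p$ and $|\varpi_i|=|\pi_i|$. If $\mu^{p^d}=\mu$, comparing logarithms gives the identity of integral power series
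\[
\prod_{j=0}^{d-1}E(\mu^{p^j}X)=E(X)^{\mu+\mu^p+\dots+\mu^{p^{d-1}}}.
\]
Taking $\mu=\lambda^i$ and $X=\varpi_i$ shows that $h=\prod_iE(\varpi_ix^i)$ represents $\chi$. Given $0<r<c$, choose $R$ as above so that $|\varpi_i|\,\omega(i)\le1$ for all $i$. Then $\|h\|\le1$, and Proposition \ref{estimate} applies.
\end{Rmk}

\section{Optimality of the radius}\label{example}

We finish with a variant of Wan's counterexample \cite{Wan96}. Its exponents are sparse enough that the failure of continuation can be read off from the numbers $A_k$.

\begin{Thm}\label{optimal}
Let $q=p$ be odd and let $0<c<\infty$. There is a character $\chi$ with $\liminf v_p(c_i)/\log_pi=c$ such that $L(\chi,s)$ is not meromorphic in $|s|<p^{c+\epsilon}$ for any $\epsilon>0$.
\end{Thm}

\begin{proof}
Let $T$ be an infinite set of primes greater than $p$ whose consecutive differences tend to infinity. Let $\chi$ be the character for which the series of Lemma \ref{represent} is
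\[
B(x)=\sum_{m\in T}p^{\lceil cm\rceil+1}x^{p^m-1}.
\]
Thus $v_p(c_{p^m-1})=\lceil cm\rceil$ for $m\in T$, and all other $c_i$ vanish.

Put $\rho=p^c$ and use the norm with $r=c$ and $R=1$. For $m\in T$ we have $p^{-2}<|B_{p^m-1}|\rho^m\le p^{-1}$, so $\|B\|\le p^{-1}$. Since $m-v_p(m!)\ge2$ for $m\ge2$, the series $h=\exp B$ satisfies
\[
h_0=1,\qquad\|h-1\|\le p^{-1},\qquad\|h-1-B\|\le p^{-2}.
\]

Consider the terms $h_{e_0}\cdots h_{e_{k-1}}$ of $A_k$ in the proof of Lemma \ref{cycles}. The term with $e=0$ is $1$. For every other term, \eqref{solution} shows that all $u_j\ge1$, and therefore
\[
\prod_j(1+e_j)\ge\prod_j\Big(1+\frac{e_j}{u_j}\Big)=\prod_j\frac{pu_{j+1}}{u_j}=p^k.
\]
So a term with $\nu\ge1$ nonzero entries $e_j$ has absolute value at most $p^{-\nu}\rho^{-k}$. The terms with $\nu=1$ add up to $k\sum_{l\ge1}h_{l(p^k-1)}$, and replacing $h$ by $B$ changes this sum by at most $p^{-2}\rho^{-k}$. Now $p^k-1$ divides $p^m-1$ only if $k\mid m$, and $T$ consists of primes. Hence
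\[
|A_k-1-kB_{p^k-1}|\le p^{-2}\rho^{-k}\qquad(k>1).
\]
Put $a_k=(p^k-1)(A_k-1)$. We have shown that
\begin{equation}\label{spikes}
|a_k|\rho^k\le p^{-1}\ \ (k\ge1),\qquad\text{and for $k>1$,}\qquad
|a_k|\rho^k>p^{-2}\iff k\in T.
\end{equation}

Suppose that $L(\chi,s)$ is meromorphic in a disk of radius greater than $\rho$. By \eqref{logs}, the series $F=\sum_{k\ge1}a_ks^k$ differs from $sL'/L$ by a rational function, so it is meromorphic there too. Choose a nonzero series $Q=\sum Q_js^j$ such that $Q$ and $QF$ converge in that disk. Let $M=\max_j|Q_j|\rho^j$ be attained at $j_0$, and choose $J\ge j_0$ with $|Q_j|\rho^j\le M/p$ for $j>J$.

If $k\in T$ is large, no other element of $T\cup\{1\}$ lies within distance $J$ of $k$. The coefficient of $s^{k+j_0}$ in $QF$ is $\sum_jQ_ja_{k+j_0-j}$. By \eqref{spikes}, the term with $j=j_0$ has absolute value greater than $Mp^{-2}\rho^{-k-j_0}$, and no other term does. Thus this coefficient exceeds $Mp^{-2}\rho^{-k-j_0}$ in absolute value for infinitely many $k$, which contradicts the convergence of $QF$.
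\end{proof}

\end{document}
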